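# Optimal strong approximation of diffusions with state-dependent switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao proved that the Euler–Maruyama scheme for a state-dependent regime-switching diffusion with constant diffusion matrix has order 1/2 in $L^1$. Under weaker hypotheses we construct an Euler-type algorithm that has order 1 in every $L^p$ at the same expected cost, up to a constant factor. For multiplicative noise our algorithm has $L^p$-order $\min(1/2,1/p)$. We prove that both orders are optimal among all algorithms that evaluate the Brownian motion at sequentially chosen times. With a deterministic budget the optimal orders fall to $1/p$ and $1/(2p)$, respectively, and the exact order of Shao's scheme is $1/(2p)$. The results extend, with sharp exponents, to Hölder switching rates and to every moment of the cost.

## 1. Setting and previous results

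Let $S=\{1,\dots,N\}$ and $T>0$, and let $W$ be a $d'$-dimensional Brownian motion. We assume throughout:

**(H)** For each $i\in S$, the maps $b(\cdot,i):\mathbb R^d\to\mathbb R^d$ and $\sigma(\cdot,i):\mathbb R^d\to\mathbb R^{d\times d'}$ are globally Lipschitz. The rates $q_{ij}:\mathbb R^d\to[0,\infty)$, $i\ne j$, are bounded and globally $\theta$-Hölder for some $\theta\in(0,1]$.

We assume neither ellipticity, nor irreducibility, nor boundedness of $b$ and $\sigma$.

We use the Skorokhod representation of [1]. Fix $M>0$ with $M\ge\sup_x\sum_{i\ne j}q_{ij}(x)$. Let $\Gamma_{ij}(x)$, $i\neq j$, be consecutive left-closed, right-open intervals of lengths $q_{ij}(x)$, placed in lexicographic order starting at $0$. Their right endpoints $a_l(x)$, $1\le l\le N(N-1)$, satisfy
$$|a_l(x)-a_l(y)|\le L|x-y|^\theta$$
for some $L$. Put $\Phi(x,i,z)=j$ if $z\in\Gamma_{ij}(x)$, and $\Phi(x,i,z)=i$ if there is no such $j$.

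Let $\Pi=(\tau_k,\xi_k)_{k\le K}$, with $\tau_1<\dots<\tau_K$, be a unit-intensity Poisson process on $(0,T]\times[0,M]$, independent of $W$. The switching diffusion starts from a fixed point $(x_0,i_0)$ and solves
$$
dX_t=b(X_t,\Lambda_t)\,dt+\sigma(X_t,\Lambda_t)\,dW_t,\qquad 
\Lambda_{\tau_k}=\Phi(X_{\tau_k},\Lambda_{\tau_k-},\xi_k), \tag{1}
$$
with $\Lambda$ constant between the $\tau_k$. Solving successively between these times gives a unique strong solution.

For an approximation $(Y,\Lambda')$, define the failure event and the error by
$$
F=\{\Lambda_t\ne\Lambda'_t\text{ for some }t\le T\},\qquad e=\sup_{t\le T}|X_t-Y_t|+\mathbf 1_F .
$$

### Previous results

For state-independent rates, Euler schemes have strong order 1/2; see Yuan and Mao [2] and Song, Zhang and Liu [3]. For state-dependent rates, the closest results known to us are the following.

* Shao [1, Theorem 3.3] proved $\mathbb E\sup_{t\le T}|X_t-Y_t|\le C\delta^{1/2}$ for the Euler scheme with step $\delta$. He assumes a bounded Lipschitz drift, a constant $\sigma$, and bounded, irreducible, Lipschitz rates.
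* Pradhan and Rathia [4] proved strong convergence with multiplicative noise, in a controlled setting. They derive errors $O(\delta^{a/2})$, $a<1/2$, for value functions.
* Peralta [5] obtained pathwise rates for a jump-adapted scheme by bounding the probability that the regimes decouple. His model also allows memory and Lévy noise.
* Jump-adapted thinning schemes were studied by Glasserman and Merener [6] and Xia and Giles [7]. For piecewise deterministic processes, Lemaire, Thieullen and Thomas [8] proved a mean-square error $O(\delta)$, that is, $L^2$-order 1/2.
* Without switching, for Lipschitz drift and nondegenerate additive noise, Butkovsky, Dareiotis and Gerencsér [9] and Moritoki [10] proved Euler order $1-\varepsilon$.

To our knowledge, the optimal strong orders for (1) have not been determined before.

## 2. Main results

We call the noise *additive* if $\sigma(x,i)=\sigma_i$. These matrices may be singular and may depend on the regime. Set
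$$
\gamma=\begin{cases}1&\text{for additive noise},\\ 1/2&\text{otherwise},\end{cases}\qquad\qquad \beta=\gamma\theta .
$$
Shao's hypotheses imply (H) with $\gamma=\theta=1$. Constants $c,C>0$ may depend on the equation, on $T$ and $M$, and on fixed exponents. They never depend on the discretisation.

### Fixed step size

Let $\delta=T/m$. Starting from $(x_0,i_0)$, consider
$$
dY_t=b(Y_{\eta(t)},\Lambda'_{\eta(t)})\,dt+\sigma(Y_{\eta(t)},\Lambda'_{\eta(t)})\,dW_t,\qquad
\Lambda'_{\tau_k}=\Phi(Y_{\eta(\tau_k)},\Lambda'_{\tau_k-},\xi_k), \tag{2}
$$
where $\eta(t)$ is the last mesh point not exceeding $t$. The mesh $\delta\mathbb Z$ gives Shao's scheme, denoted $\mathrm{EM}_m$. The mesh $\delta\mathbb Z\cup\{\tau_1,\dots,\tau_K\}$ gives the jump-adapted scheme $\mathrm{JA}_m$.

**Theorem 1.** Let $1\le p<\infty$.

(a) For $\mathrm{EM}_m$, $\ \mathbb Ee^p\le Cm^{-\theta/2}$.

(b) For $\mathrm{JA}_m$, $\ \mathbb Ee^p\le Cm^{-\beta}$.

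(c) For each $\theta$ there is a scalar equation satisfying (H), with $\sigma=1$ and bounded drift, for which $\mathrm{EM}_m$ has $\mathbb E|X_T-Y_T|^p\ge cm^{-\theta/2}$ for all $m\ge8$.

### An adaptive algorithm

Define the *margin* of a run of (2) by
$$
D=\min_{k\le K}D_k,\qquad D_k=\min_l|\xi_k-a_l(Y_{\eta(\tau_k)})|,
$$
with $D=\infty$ if $K=0$. It is computed from the run itself, and measures how close the run came to making a different switching decision.

Fix an integer $n\ge1$ and $r\in[1,\infty)$. The cost will be measured in $L^r$, so $r=1$ means expected cost. Put $m_\ell=2^\ell n$ and
$$
\begin{aligned}
&\ell_*=\Big\lceil\frac{\beta\log_2n}{r-\beta}\Big\rceil, &&\varepsilon_\ell=m_\ell^{-\beta}\,2^{(r-\beta)(\ell_*-\ell)/2} &&\text{if }r>\beta,\\
&\ell_*=\lceil\sqrt n\,\rceil, &&\varepsilon_\ell=\sqrt n/m_\ell &&\text{if }r=\beta=1 .
\end{aligned}
$$

**Algorithm $\mathrm{AD}_{n,r}$.** Run $\mathrm{JA}_{m_\ell}$ for $\ell=0,1,\dots$, always with the same $W$ and $\Pi$. Stop as soon as the margin exceeds $\varepsilon_\ell$ or $\ell=\ell_*$. Output the last run.

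The meshes are nested, so new values of $W$ can be sampled from Brownian bridges. The *cost* is the total number of Euler steps in all runs. It bounds the number of evaluations of $W$.

For $r=\infty$, let $\mathrm{AD}_{n,\infty}$ run $\mathrm{JA}_n$ if $K\le n$, and output the constant path $(x_0,i_0)$ otherwise.

Define
$$
\alpha=\frac{\beta r}{r-\beta},\qquad\qquad \rho=\min\Big\{\gamma,\frac\alpha p\Big\},
$$
with $\alpha=\beta$ if $r=\infty$, and $\alpha=\infty$ if $r=\beta=1$.

**Theorem 2.** For $r\in[1,\infty]$ and every $p\in[1,\infty)$, the algorithm $\mathrm{AD}_{n,r}$ satisfies
$$
\|\mathrm{cost}\|_{L^r}\le Cn,\qquad \|e\|_{L^p}\le Cn^{-\rho},\qquad \mathbb P(F)\le Cn^{-\alpha}.
$$
When $\alpha=\infty$, the last bound means that $\mathbb P(F)$ decays faster than every power of $n$.

As in [1], the supremum in $e$ refers to the continuous interpolation (2). The mesh values of $Y$, including $Y_T$, and the whole path of $\Lambda'$ use only the counted evaluations of $W$.

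### Optimality

A *sequential algorithm* is given all of $\Pi$ and an independent random seed. It evaluates $W$ at times $t_1,t_2,\ldots\in[0,T]$, each a measurable function of the information obtained so far. It stops after $\nu$ evaluations, where $\nu$ is a finite stopping time for this information. Its output $\widehat X$ is any measurable function of the information at that point. All other computation is free.

**Theorem 3.** Let $\gamma\in\{1/2,1\}$ and $\theta\in(0,1]$. There is an equation on $\mathbb R^3\times\{1,2\}$ satisfying (H) with the following property. For all $r\in[1,\infty]$ and $p\in[1,\infty)$ there is $c>0$ such that, for all $n\geq1$, every sequential algorithm with $\|\nu\|_{L^r}\le n$ satisfies
$$\|X_T-\widehat X\|_{L^p}\ge cn^{-\rho}.$$
The equation has $b,\sigma\in C_b^\infty$, $\sigma\sigma^*\ge I$, and rates in $[1/4,3/4]$. If $\gamma=1$, then $\sigma=I$. If $\theta=1$, the rates are in $C_b^\infty$.

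For Lipschitz rates, the exact worst-case $L^p$-orders are therefore:

| Method | Additive noise | Multiplicative noise |
|---|---|---|
| Shao's scheme | $1/(2p)$ | $1/(2p)$ |
| Best with at most $n$ evaluations | $1/p$ | $1/(2p)$ |
| Best with $n$ evaluations on average | $1$ | $\min(1/2,1/p)$ |

The additive examples with $\theta=1$ satisfy all hypotheses of [1, Theorem 3.3]. Thus, within Shao's own class, we improve order 1/2 in $L^1$ to order 1 in every $L^p$, and no sequential algorithm does better.

The lower bounds concern pathwise approximation of (1) from point values of $W$. They make no claim about weak approximation or about other representations of the same law.

### Ideas and credit

Comparing two paths up to their first disagreement is a known device [5, 8]. Refining only near a threshold comes from the Monte Carlo estimation of probabilities [11, 12, 13]. Our examples use the iterated integrals of Clark and Cameron [14]. Comparing two noises that give the same observations is the "coupling of noise" of Müller-Gronbach and Yaroslavtseva [15].

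Three further ingredients give the sharp exponents:

* a corrector that yields order exactly 1 for Lipschitz drift and possibly degenerate additive noise (Lemma 4);
* an error bound that improves with the observed margin (Lemma 6);
* a Gaussian coupling whose law does not depend on the algorithm (Lemma 8).

## 3. The error along the correct regime path

In Sections 3 and 4 we treat both schemes together. **For $\mathrm{EM}_m$, read $\gamma=1/2$ and $\beta=\theta/2$ even if the noise is additive.**

Let $\mathcal G_t=\sigma(\Pi,W_s:s\le t)$, and let $\|\cdot\|_{p|\Pi}$ denote the $L^p$-norm conditional on $\Pi$. Given $\Pi$, the mesh is deterministic, $W$ is a Brownian motion, and the solutions of (1) and (2) are adapted to it. Put
$$\Xi_t=1+\sup_{s\le t}(|X_s|+|Y_s|).$$
The coefficients have linear growth uniformly in the regime. The Burkholder–Davis–Gundy (BDG) and Gronwall inequalities therefore give, for $p\geq1$,
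$$
\mathbb E[\Xi_T^p\mid\mathcal G_t]\le C\,\Xi_t^p,\qquad \|X_t-X_s\|_{p|\Pi}\le C|t-s|^{1/2}. \tag{3}
$$
The constants do not depend on $\Pi$, so (3) also holds at $\Pi$-measurable times.

Let $Z$ be the Euler scheme driven by the true regime:
$$
dZ_t=b(Z_{\eta(t)},\Lambda_{\eta(t)})\,dt+\sigma(Z_{\eta(t)},\Lambda_{\eta(t)})\,dW_t,\qquad Z_0=x_0 .
$$
Its supremum has finite moments for the same reason. If $\Lambda=\Lambda'$ on $[0,t)$, then $Y=Z$ on $[0,t]$.

**Lemma 4 (corrector).** Let $\varphi:\mathbb R^d\to\mathbb R^d$ be Lipschitz, let $\Sigma\in\mathbb R^{d\times d'}$, and put $P_u\varphi(x)=\mathbb E\varphi(x+\Sigma W_u)$. For each $\delta\in(0,T]$ there is a function $\psi$ with
$$
\delta\,(P_\delta\psi-\psi)=\int_0^\delta(P_u\varphi-\varphi)\,du, \tag{4}
$$
such that $|\psi(0)|$ and the Lipschitz constant of $\psi$ are bounded independently of $\delta$.

*Proof.* Let $\mu_u$ be the law of $W_u$, so that $\mu_0$ is the Dirac mass at $0$. Define the signed measures
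$$
\lambda_k=\tfrac12(\mu_k+\mu_{k+1})-\int_k^{k+1}\mu_u\,du,\qquad k\ge0 .
$$
Let $p_u$ be the density of $\mu_u$ for $u>0$. For $k\ge1$, the error formula for the trapezoidal rule shows that $\lambda_k$ has density
$$\frac12\int_k^{k+1}(u-k)(k+1-u)\,\partial_u^2p_u(w)\,du.$$
By Gaussian scaling, $\int(1+|w|)\,|\partial_u^2p_u(w)|\,dw\le Cu^{-3/2}$ for $u\ge1$. Hence the series
$$\lambda=\tfrac12\mu_0+\sum_{k\ge0}\lambda_k$$
converges in the norm $\int(1+|w|)\,|\lambda|(dw)$. Since $\mu_1*\lambda_k=\lambda_{k+1}$, telescoping gives
$$
(\mu_1-\mu_0)*\lambda=\tfrac12(\mu_1-\mu_0)-\lambda_0=\int_0^1\mu_u\,du-\mu_0 . \tag{5}
$$

Set $\psi(x)=\int\varphi(x+\sqrt\delta\,\Sigma w)\,\lambda(dw)$. The bounds on $\psi$ follow from the finiteness of the above norm. Integrating $w\mapsto\varphi(x+\sqrt\delta\,\Sigma w)$ against (5) gives (4). ∎

**Lemma 5.** Let $\Delta=\sup_{t\le T}|X_t-Z_t|+\max_{k\le K}|X_{\tau_k}-Z_{\eta(\tau_k)}|$, an empty maximum being $0$. For every $p\ge1$,
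$$\|\Delta\|_{p|\Pi}\le C(1+K)\,\delta^\gamma .$$

*Proof.* We may take $p\ge2$. We work conditionally on $\Pi$.

*Case $\gamma=1/2$.* Outside $\mathcal T=\bigcup_k[\tau_k,\tau_k+\delta]$ we have $\Lambda_t=\Lambda_{\eta(t)}$. The coefficients in the equations for $X$ and $Z$ thus differ at time $t$ by at most
$$
C|X_t-X_{\eta(t)}|+C|X_{\eta(t)}-Z_{\eta(t)}|+C\,\Xi_t\mathbf 1_{\mathcal T}(t).
$$
The set $\mathcal T$ has measure at most $K\delta$. By BDG and (3), the function $y(t)=\mathbb E[\sup_{s\le t}|X_s-Z_s|^p\mid\Pi]$ satisfies
$$
y(t)\le C\delta^{p/2}+C\int_0^ty(s)\,ds+C(K\delta)^{p/2}.
$$
Gronwall's inequality bounds the first term of $\Delta$. The second term is at most the first plus $\sum_k|X_{\tau_k}-X_{\eta(\tau_k)}|$, and (3) bounds this sum.

*Case $\gamma=1$.* The scheme is now $\mathrm{JA}_m$ and the noise is additive. We have $\eta(\tau_k)=\tau_k$ and $\Lambda_{\eta(t)}=\Lambda_t$, so the stochastic integrals in $X-Z$ cancel. Put
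$$\zeta_t=b(X_t,\Lambda_t)-b(X_{\eta(t)},\Lambda_t).$$
Gronwall's inequality, applied pathwise, gives
$$
\Delta\le C\sup_{t\le T}\Big|\int_0^t\zeta_s\,ds\Big|. \tag{6}
$$

Let $\psi(\cdot,i)$ be the corrector for $\varphi=b(\cdot,i)$ and $\Sigma=\sigma_i$. With $t_j=j\delta$, define
$$
R_j=\int_{t_j}^{t_{j+1}}\zeta_s\,ds-\delta\big[\psi(X_{t_{j+1}},\Lambda_{t_{j+1}})-\psi(X_{t_j},\Lambda_{t_j})\big],\qquad 0\le j<m .
$$
Call $j$ *clean* if $(t_j,t_{j+1}]$ contains no $\tau_k$. At most $K$ indices are not clean. For those, linear growth gives $\|R_j\|_{p|\Pi}\le C\delta$.

For clean $j$, the regime equals $i=\Lambda_{t_j}$ on $[t_j,t_{j+1}]$. The Lipschitz bounds and (3) give $\|R_j\|_{p|\Pi}\le C\delta^{3/2}$. Moreover, for $0\le u\le\delta$,
$$
\big|X_{t_j+u}-X_{t_j}-\sigma_i(W_{t_j+u}-W_{t_j})\big|\le C\delta\,\Xi_T .
$$
Replacing $X_{t_j+u}$ by $X_{t_j}+\sigma_i(W_{t_j+u}-W_{t_j})$ therefore changes $R_j$ by at most $C\delta^2\Xi_T$. After this replacement, the conditional expectation given $\mathcal G_{t_j}$ vanishes by (4). Thus
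$$\|\mathbb E[R_j\mid\mathcal G_{t_j}]\|_{p|\Pi}\le C\delta^2 .$$

Apply the discrete BDG inequality to the centred clean terms, and the triangle inequality to the remaining terms. This gives
$$
\Big\|\max_{l\le m}\Big|\sum_{j<l}R_j\Big|\Big\|_{p|\Pi}\le C(m\delta^3)^{1/2}+Cm\delta^2+CK\delta\le C(1+K)\delta .
$$
The $\psi$-terms in $\sum_{j<l}R_j$ telescope to a quantity bounded by $C\delta\,\Xi_T$. This bounds the integral in (6) at all grid times.

Finally, incomplete cells contribute at most
$$
\Big\|\max_j\int_{t_j}^{t_{j+1}}|\zeta_s|\,ds\Big\|_{p|\Pi}\le Cm^{1/p}\delta^{3/2}\le C\delta ,
$$
because $p\ge2$. ∎

## 4. Wrong switching decisions

**Lemma 6.** For $p\ge1$, $\kappa\ge0$ and $\varepsilon>0$, with $C$ independent of $\varepsilon$,
$$\mathbb P(D\le\varepsilon)\le C\varepsilon, \tag{7}$$
$$\mathbb E[e^p;F^c]\le C\delta^{\gamma p},\qquad \mathbb E[e^p;F]\le C\delta^\beta, \tag{8}$$
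$$\mathbb E[e^p;F\cap\{D>\varepsilon\}]\le C\delta^\beta(\delta^\beta/\varepsilon)^\kappa. \tag{9}$$

*Proof.* Condition on $\tau=(K;\tau_1,\dots,\tau_K)$, and write $\mathbb E^\tau$ for the conditional expectation. The marks are then independent, uniform on $[0,M]$, and independent of $W$.

Let $\mathcal H_k=\sigma(\tau,W,\xi_1,\dots,\xi_{k-1})$. The continuous paths $X,Y,Z$ on $[0,\tau_k]$ do not use the mark $\xi_k$ or any later mark, so they are $\mathcal H_k$-measurable. Hence, for every $\mathcal H_k$-measurable $u\ge0$,
$$
\mathbb P(D_k\le u\mid\mathcal H_k)\le 2N(N-1)\,u/M. \tag{10}
$$
Summing over $k$ and using $\mathbb EK=MT$ proves (7).

On $F^c$ we have $Y=Z$, and so $e\le\Delta$. Since $K$ has moments of all orders, Lemma 5 gives the first bound in (8).

If $\Phi(x,i,z)\ne\Phi(y,i,z)$, then $z$ lies between $a_l(x)$ and $a_l(y)$ for some $l$. In particular $|z-a_l(y)|\le L|x-y|^\theta$. Suppose that the regimes first disagree at $\tau_k$. Then $Y=Z$ on $[0,\tau_k]$, and consequently
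$$
D_k\le u_k:=L\,|X_{\tau_k}-Z_{\eta(\tau_k)}|^\theta .
$$
If also $D>\varepsilon$, then $u_k>\varepsilon$. Therefore
$$
\mathbf 1_F\le\sum_{k\le K}\mathbf 1_{\{D_k\le u_k\}},\qquad
\mathbf 1_{F\cap\{D>\varepsilon\}}\le\varepsilon^{-\kappa}\sum_{k\le K}u_k^\kappa\,\mathbf 1_{\{D_k\le u_k\}} . \tag{11}
$$

We have $e\le\Xi_T$ and $u_k\le L\Delta^\theta$. The $k$-th summands in (11) are $\mathcal G_{\tau_k}$-measurable, while $u_k$ and $\Xi_{\tau_k}$ are $\mathcal H_k$-measurable. Using first (3), then (10), and then Cauchy–Schwarz with Lemma 5, we obtain
$$
\begin{aligned}
\mathbb E^\tau\big[\Xi_T^p\,u_k^\kappa\,\mathbf 1_{\{D_k\le u_k\}}\big]
&\le C\,\mathbb E^\tau\big[\Xi_{\tau_k}^p\,u_k^\kappa\,\mathbf 1_{\{D_k\le u_k\}}\big]\\
&\le C\,\mathbb E^\tau\big[\Xi_{\tau_k}^p\,u_k^{1+\kappa}\big]
\le C(1+K)^{1+\kappa}\delta^{\beta(1+\kappa)} .
\end{aligned}
$$
Sum over $k$ and average over $\tau$. This proves (9). The case $\kappa=0$, with the first inequality in (11), proves the second bound in (8). ∎

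**Proof of Theorem 1(a) and (b).** Add the two bounds in (8), and note that $\gamma p\ge\beta$. ∎

## 5. Proof of Theorem 2

Since $e\ge\mathbf 1_F$, it suffices to prove the cost bound together with
$$
\mathbb E[e^p;F^c]\le Cn^{-\gamma p},\qquad \mathbb E[e^p;F]\le Cn^{-\alpha}. \tag{12}
$$

For $r=\infty$ the cost is at most $2n$. By (3), the event $\{K>n\}$ contributes at most $C\,\mathbb P(K>n)$ to $\mathbb Ee^p$, and this decays faster than every power of $n$. Thus (12) follows from (8).

Now let $r<\infty$. Write $e_\ell,F_\ell,D^{(\ell)}$ for the error, failure event and margin of $\mathrm{JA}_{m_\ell}$. These are defined whether or not that run is executed. Let $\hat\ell$ be the stopping level and let $m_*=m_{\ell_*}$. If $r>\beta$, then
$$n^{r/(r-\beta)}\le m_*\le2n^{r/(r-\beta)}.$$

*Cost.* The cost is at most $2m_{\hat\ell}+K(\ell_*+1)$, and $\ell_*\le Cn$. Since $\hat\ell=\ell+1$ implies $D^{(\ell)}\le\varepsilon_\ell$, (7) gives
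$$
\mathbb E\,m_{\hat\ell}^r\le n^r+C\sum_{\ell<\ell_*}m_\ell^r\,\varepsilon_\ell .
$$
If $r>\beta$, the sum equals
$$m_*^{r-\beta}\sum_{\ell<\ell_*}2^{-(r-\beta)(\ell_*-\ell)/2}\le Cn^r .$$
If $r=\beta=1$, it equals $\ell_*\sqrt n\le2n$. This proves the cost bound.

*Error with correct regimes.* By (8),
$$
\mathbb E[e^p;F^c]\le\sum_{\ell\le\ell_*}\mathbb E[e_\ell^p;F_\ell^c]\le C\sum_{\ell\ge0}m_\ell^{-\gamma p}\le Cn^{-\gamma p}.
$$

*Error with incorrect regimes.* Stopping at a level $\ell<\ell_*$ requires $D^{(\ell)}>\varepsilon_\ell$. Use (8) at the last level and (9) at the others. For every $\kappa\ge0$,
$$
\mathbb E[e^p;F]\le Cm_*^{-\beta}+C\sum_{\ell<\ell_*}m_\ell^{-\beta}\,(m_\ell^\beta\varepsilon_\ell)^{-\kappa}.
$$
If $r>\beta$, take $\kappa=2(\beta+1)/(r-\beta)$. The $\ell$-th summand is then $m_*^{-\beta}2^{-(\ell_*-\ell)}$, so the total is at most $Cm_*^{-\beta}\le Cn^{-\alpha}$.

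If $r=\beta=1$, the total is at most $C2^{-\sqrt n}+Cn^{-\kappa/2}$, and $\kappa$ is arbitrary. This proves (12). ∎

## 6. Lower bounds

### 6.1 The switching rate

Define
$$
f(x)=\frac12+\frac14\cos x\quad(\theta=1),\qquad
f(x)=\frac12+\frac{1-2^{-\theta}}4\sum_{k\ge0}2^{-k\theta}\cos(2^kx)\quad(\theta<1).
$$
This function is $2\pi$-periodic, takes values in $[1/4,3/4]$, and satisfies $|f(x+h)-f(x)|\le L_f|h|^\theta$ for some $L_f$. For $\theta<1$, the last bound follows by splitting the series where $2^k|h|$ passes $1$.

**Lemma 7.** Let $V$ be Gaussian, with arbitrary mean and with variance in a fixed compact subset of $(0,\infty)$. Then, uniformly over such $V$,
$$\mathbb E|f(V+h)-f(V)|\ge c|h|^\theta\qquad\text{for }|h|\le1 .$$

*Proof.* The density of $V$ is bounded below on $[\mathbb EV,\mathbb EV+2\pi]$. By periodicity it suffices to bound $\int_0^{2\pi}|f(x+h)-f(x)|\,dx$ from below.

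Let $c_k$ be the coefficient of $\cos(2^kx)$ in $f$. Testing against $\exp(-\mathrm i2^kx)$ shows that this integral is at least $\pi c_k|\exp(\mathrm i2^kh)-1|$. For $\theta=1$, take $k=0$. For $\theta<1$ and $h\neq0$, choose $k$ with $2^k|h|\in(1/2,1]$. ∎

All our examples have two regimes, start from $(0,1)$, and have $q_{21}=1/4$. We use the event
$$E=\{K=1,\ \tau_1\in[T/2,3T/4]\},$$
which has positive probability. Given $E$, the mark $\xi_1$ is uniform on $[0,M]$ and independent of $(W,\tau_1)$.

**Proof of Theorem 1(c).** Take $d=1$, $\sigma=1$, $b(x,i)=i-1$ and $q_{12}=f$. Then $X=Y=W$ on $[0,\tau_1]$. Given $E$ and $\tau_1=t$, the two switching decisions differ with probability
$$
M^{-1}\,\mathbb E|f(W_t)-f(W_{\eta(t)})|\ge c\,(t-\eta(t))^{\theta/2}.
$$
Here we applied Lemma 7 conditionally on $W_t-W_{\eta(t)}$, using $\eta(t)\ge3T/8$ for $m\ge8$. Averaging over $t\in[T/2,3T/4]$ gives at least $c\delta^{\theta/2}$.

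When the decisions differ, $|X_T-Y_T|\ge T-\tau_1-\delta\ge T/8$. The claim follows. ∎

### 6.2 A coupling for sequential observations

An algorithm knows the mark $\xi_1$, and may choose its observations specifically to settle the corresponding switching decision. The next lemma handles this freedom, because the law of the pair it produces does not depend on the observation rule.

**Lemma 8.** Let $B$ be a scalar Brownian motion and let $g\in L^2[0,T]$ be deterministic. Put $A=\int_0^Tg\,dB$ and $v=\|g\|_{L^2}^2$. Suppose that, for some $s>0$,
$$
\operatorname{dist}_{L^2}\big(g,\ \operatorname{span}\{\mathbf 1_{[0,t_1]},\dots,\mathbf 1_{[0,t_m]}\}\big)\ge s\qquad\text{for all }t_1,\dots,t_m\in[0,T]. \tag{13}
$$
Let $O$ be the record of $m$ evaluations of $B$, each site being a measurable function of the earlier values.

Then on some probability space there are $(O',A_1,A_2)$ such that:

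1. both $(O',A_1)$ and $(O',A_2)$ have the law of $(O,A)$;
2. $(A_1+A_2)/2$ and $A_1-A_2$ are independent centred Gaussians, with variances $v-s^2/2\in[v/2,v]$ and $2s^2$.

*Proof.* Given $O$, the law of $B$ is the Gaussian law obtained by conditioning on the observed values as though the sites had been fixed. This follows by induction on the number of observations, since the next site is deterministic given the previous ones.

Thus, given $O$, the variable $A$ is Gaussian with some mean $\mu(O)$ and variance $\varsigma^2(O)$. This variance is the squared distance in (13) for the observed sites. Hence $s^2\le\varsigma^2(O)\le v$.

Take a copy $O'$ of $O$, and independent standard Gaussians $G_0,G_1,G_2$ that are independent of $O'$. Set
$$
U=\mu(O')+\sqrt{\varsigma^2(O')-s^2}\;G_0,\qquad A_j=U+sG_j\quad(j=1,2).
$$
Property 1 holds by construction. In particular, $A_1$ is centred Gaussian with variance $v$. Since $U$ and $G_1$ are independent,
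$$\mathbb E\exp(\mathrm izU)\,\exp(-s^2z^2/2)=\exp(-vz^2/2),\qquad z\in\mathbb R.$$
So $U$ is centred Gaussian with variance $v-s^2$. It is independent of $(G_1,G_2)$, and property 2 follows. ∎

### 6.3 Proof of Theorem 3

Let $\chi\in C_b^\infty(\mathbb R)$ satisfy $\chi(x)=x$ on $[-R,R]$, where $R$ will be chosen below. Superscripts denote components. Take $q_{12}(x)=f(x^2)$ and
$$
X^1_t=W^1_t,\qquad
X^2_t=W^2_t+\begin{cases}\int_0^t\chi(X^1_u)\,du&(\gamma=1),\\[2pt] \int_0^t\chi(X^1_u)\,dW^4_u&(\gamma=1/2),\end{cases}\qquad
X^3_t=W^3_t+\int_0^t(\Lambda_u-1)\,du .
$$
Here $d'=3$ if $\gamma=1$, and $d'=4$ otherwise. The coefficients have the properties stated in the theorem.

Define
$$
(B,g_u(t))=\begin{cases}\big(W^1,\ (u-t)_+\big)&(\gamma=1),\\ \big(W^4,\ W^1_t\mathbf 1_{\{t\le u\}}\big)&(\gamma=1/2),\end{cases}
\qquad A(u)=\int_0^Tg_u\,dB .
$$
On $\Omega_R=\{\sup_{t\le T}|W^1_t|\le R\}$ we have, almost surely, $X^2_u=W^2_u+A(u)$ for all $u\le T$.

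Let $W^\circ$ consist of the components of $W$ other than $B$. Given $W^\circ$, the function $g_u$ is deterministic. Call a random variable an *$m$-estimator* if it is a measurable function of $\Pi$, the seed, the whole path $W^\circ$, and $m$ sequential evaluations of $B$. The sites may depend on $\Pi$, the seed and $W^\circ$.

**Step 1: condition (13).** *There are constants $c_0\in(0,1]$ and $0<v_0<v_1$ with the following property. For each $m$ there is an event $\Omega^\circ_m\in\sigma(W^\circ)$ of probability at least $1/4$ on which, for all $u\in[T/2,T]$, we have $\|g_u\|_{L^2}^2\in[v_0,v_1]$ and $g_u$ satisfies (13) with*
$$s=c_0m^{-\gamma}.$$

Split $[0,T/2]$ into $4m$ intervals $J$ of length $h=T/(8m)$. The quantities
$$\omega_J=\inf_{a\in\mathbb R}\int_J(g_u-a)^2\,dt$$
do not depend on $u\geq T/2$. Any function in the span in (13) is almost everywhere constant on each of these intervals, with at most $m$ exceptions.

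If $\gamma=1$, then $\omega_J=h^3/12$. The squared distance in (13) is therefore at least $mh^3/4\ge cm^{-2}$. Also $\|g_u\|_{L^2}^2=u^3/3$.

If $\gamma=1/2$, Brownian scaling shows that $\omega_J/h^2$ has a fixed law on $(0,\infty)$. Choose $c'>0$ with $\mathbb P(\omega_J<c'h^2)\le1/4$. By Markov's inequality, with probability at least $1/2$ there are at least $2m$ intervals with $\omega_J\ge c'h^2$. On this event the squared distance is at least $mc'h^2\ge cm^{-1}$, for every choice of sites. Intersect this event with
$$\Big\{\int_0^{T/2}(W^1_t)^2dt\ge v_0,\ \ \int_0^T(W^1_t)^2dt\le v_1\Big\},$$
where $v_0,v_1$ are chosen so that the latter has probability at least $3/4$. This proves the claim.

**Step 2: the switching decision.** *On $E$, let $I=\mathbf 1\{\xi_1<f(X^2_{\tau_1})\}$. If $R$ is large enough, there is $c_2>0$ such that, for all $m$, every $\{0,1\}$-valued $m$-estimator $\hat I$ satisfies*
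$$
\mathbb P(E\cap\{\hat I\ne I\})\ge c_2m^{-\beta}. \tag{14}
$$

On $E$, put
$$V=W^2_{\tau_1}+A(\tau_1),\qquad I_0=\mathbf 1\{\xi_1<f(V)\},\qquad \mathcal N=\{|\xi_1-f(V)|\le L_fs^\theta\}.$$
None of these depends on $R$.

Condition on $\Pi$, the seed and $W^\circ$, and suppose that $E\cap\Omega^\circ_m$ occurs. Apply Lemma 8 to $g_{\tau_1}$. Write $\mathbb P'$ and $\mathbb E'$ for probability and expectation on the resulting space, and put $V_j=W^2_{\tau_1}+A_j$.

Suppose that $|A_1-A_2|\le s$ and that $\xi_1$ lies strictly between $f(V_1)$ and $f(V_2)$. Then $|\xi_1-f(V_j)|\le L_fs^\theta$ for both $j$. Moreover, the decision computed from $O'$ is wrong for one of the two values of $j$. By property 1,
$$
2\,\mathbb P\big(\{\hat I\ne I_0\}\cap\mathcal N\mid\Pi,\text{seed},W^\circ\big)
\ge\mathbb P'\big(|A_1-A_2|\le s,\ \xi_1\text{ is strictly between }f(V_1)\text{ and }f(V_2)\big).
$$

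By property 2, the law of $(V_1,V_2)$ depends only on $\tau_1$ and $W^\circ$. In particular it does not depend on $\xi_1$, although the observation sites may. Integrating the right-hand side over $\xi_1$ therefore gives
$$
M^{-1}\,\mathbb E'\big[|f(V_1)-f(V_2)|;\ |A_1-A_2|\le s\big].
$$
Given $A_1-A_2$, the variable $V_2$ is Gaussian with variance in $[v_0/2,v_1]$. By Lemma 7, the last display is at least
$$c\,\mathbb E'\big[|A_1-A_2|^\theta;\ |A_1-A_2|\le s\big],$$
which is a positive constant times $s^\theta$. Since $\mathbb P(E\cap\Omega_m^\circ)\ge\mathbb P(E)/4$, we obtain
$$
\mathbb P(E\cap\{\hat I\ne I_0\}\cap\mathcal N)\ge c_1s^\theta ,
$$
where $c_1>0$ is independent of $m$, $R$ and $\hat I$.

On the other hand, integrating over $\xi_1$ given $(W,\tau_1)$ shows that
$$
\mathbb P(E\cap\mathcal N\cap\Omega_R^c)\le2L_fM^{-1}s^\theta\,\mathbb P(\Omega_R^c).
$$
Choose $R$, independently of $m$, so that this is at most $c_1s^\theta/2$. Since $I=I_0$ on $\Omega_R$ and $s^\theta=c_0^\theta m^{-\beta}$, (14) follows.

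**Step 3: the bound $n^{-\alpha/p}$ when $\alpha<\infty$.** Consider a sequential algorithm with $\|\nu\|_{L^r}\le n$. On $E$ we have
$$X_T^3=W_T^3+(T-\tau_1)I .$$
Define $\hat I=0$ outside $E$, and on $E$ put
$$
\hat I=\mathbf 1\big\{\nu\le m,\ \ \widehat X^3-W^3_T>(T-\tau_1)/2\big\}.
$$
This is an $m$-estimator. On $E\cap\{\nu\le m\}\cap\{\hat I\ne I\}$, the error $|X_T^3-\widehat X^3|$ is at least $T/8$. By (14),
$$
\mathbb P(|X_T-\widehat X|\ge T/8)\ge c_2m^{-\beta}-\mathbb P(\nu>m).
$$

If $r=\infty$, take $m=n$. If $\beta<r<\infty$, take $m=\lceil(2n^r/c_2)^{1/(r-\beta)}\rceil$, so that
$$\mathbb P(\nu>m)\le(n/m)^r\le \tfrac12c_2m^{-\beta}.$$
In both cases $\mathbb P(|X_T-\widehat X|\ge T/8)\ge cn^{-\alpha}$. Hence $\|X_T-\widehat X\|_{L^p}\ge cn^{-\alpha/p}$.

**Step 4: the bound $n^{-\gamma}$.** Let $\hat A$ be a real-valued $m$-estimator. Condition as in Step 2 and, on $\Omega_m^\circ$, apply Lemma 8 to $g_T$. If $|A_1-A_2|\ge s$, any estimate is at distance at least $s/2$ from one of $A_1,A_2$. Thus, with $G$ a standard Gaussian,
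$$
\mathbb P(|A(T)-\hat A|\ge s/2)\ge c_3:=\tfrac18\,\mathbb P(\sqrt2\,|G|\ge1).
$$
Require also that $R$ is so large that $\mathbb P(\Omega_R^c)\le c_3/3$. This fixes the equation, independently of $n$, $p$ and $r$.

Take $m=\lceil3n/c_3\rceil$ and $\hat A=(\widehat X^2-W^2_T)\mathbf 1_{\{\nu\le m\}}$. Since $\mathbb E\nu\le n$, we have $\mathbb P(\nu>m)\le c_3/3$. On $\Omega_R\cap\{\nu\le m\}$ we have $A(T)-\hat A=X^2_T-\widehat X^2$. Therefore
$$\mathbb P\big(|X_T-\widehat X|\ge\tfrac12c_0m^{-\gamma}\big)\ge c_3/3,$$
and so $\|X_T-\widehat X\|_{L^p}\ge cn^{-\gamma}$.

Steps 3 and 4 give the lower bound $cn^{-\min(\gamma,\alpha/p)}=cn^{-\rho}$. ∎

## References

1. J. Shao, Invariant measures and Euler–Maruyama's approximations of state-dependent regime-switching diffusions, *SIAM J. Control Optim.* 56 (2018); arXiv:1710.09168.
2. C. Yuan, X. Mao, Convergence of the Euler–Maruyama method for stochastic differential equations with Markovian switching, *Math. Comput. Simulation* 64 (2004).
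3. M. Song, Y. Zhang, M. Liu, The rate of $L^p$-convergence for the Euler–Maruyama method of the stochastic differential equations with Markovian switching, arXiv:2208.13174.
4. S. Pradhan, D. Rathia, On the approximation of optimal control in regime-switching diffusions, arXiv:2607.07896.
5. O. Peralta, Pathwise convergence of a modular simulation scheme for hybrid SDEs with memory, arXiv:2603.26003.
6. P. Glasserman, N. Merener, Convergence of a discretization scheme for jump-diffusion processes with state-dependent intensities, *Proc. R. Soc. Lond. A* 460 (2004).
7. Y. Xia, M. B. Giles, Multilevel path simulation for jump-diffusion SDEs, in *Monte Carlo and Quasi-Monte Carlo Methods 2010*, Springer, 2012.
8. V. Lemaire, M. Thieullen, N. Thomas, Thinning and multilevel Monte Carlo for piecewise deterministic (Markov) processes. Application to a stochastic Morris–Lecar model, arXiv:1812.08431.
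9. O. Butkovsky, K. Dareiotis, M. Gerencsér, Approximation of SDEs: a stochastic sewing approach, *Probab. Theory Related Fields* 181 (2021).
10. T. Moritoki, Strong convergence of Euler–Maruyama schemes for additive fractional SDEs with Lipschitz drift, arXiv:2607.24166.
11. D. Elfverson, F. Hellman, A. Målqvist, A multilevel Monte Carlo method for computing failure probabilities, *SIAM/ASA J. Uncertain. Quantif.* 4 (2016).
12. M. B. Giles, A.-L. Haji-Ali, Multilevel nested simulation for efficient risk estimation, *SIAM/ASA J. Uncertain. Quantif.* 7 (2019).
13. A.-L. Haji-Ali, J. Spence, A. L. Teckentrup, Adaptive multilevel Monte Carlo for probabilities, *SIAM J. Numer. Anal.* 60 (2022).
14. J. M. C. Clark, R. J. Cameron, The maximum rate of convergence of discrete approximations for stochastic differential equations, in *Stochastic Differential Systems*, Lecture Notes in Control and Information Sciences 25, Springer, 1980.
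15. T. Müller-Gronbach, L. Yaroslavtseva, Sharp lower error bounds for strong approximation of SDEs with discontinuous drift coefficient by coupling of noise, arXiv:2010.00915.
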